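\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\title{Superstring half-integrands from the ambitwistor string: three loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the spin structure sum in the four-point correlator of the type II ambitwistor string at every genus $g\geq2$. At two loops we recover the known answer. At three loops we find a short closed form, linear in the equation of the canonical plane quartic. It coincides with the half-integrand that Geyer, Monteiro and Stark-Much\~ao conjectured for the superstring, which is thereby derived from a worldsheet correlator. We also prove that the three-loop uplift from the nodal sphere is unique, and we evaluate the two spin structure sums in that conjecture. At four loops the ambitwistor half-integrand is a $6\times6$ Pfaffian. The application to the three-loop superstring still assumes a holomorphically split form of the amplitude.
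\end{abstract}

\maketitle

\section{Introduction}

Explicit loop amplitudes of the superstring are scarce. For four massless states of the type II theory, the answer is known at one loop \cite{GS} and at two loops \cite{DP,Berk}. At three loops there is a pure spinor computation of the low-energy limit \cite{GomezMafra} and an ansatz for the chiral measure \cite{CDvG}, while the measure obtained from supermoduli space is known to be more singular \cite{Witten,DFS}. A proposal for the complete three-loop integrand was made by Geyer, Monteiro and Stark-Much\~ao (GMS) \cite{GMS}. They wrote a genus-three ansatz and fixed its coefficients numerically, so that its degeneration reproduces the Bern-Carrasco-Johansson (BCJ) numerators of supergravity \cite{BCJ}. They also claimed that the result is the genus-three correlator of the ambitwistor string \cite{MS,ACS}.

That work left three problems open. The correlator was not computed, the uplift to genus three was not known to be unique, and the answer contained two unevaluated sums over 36 spin structures. The method has since been developed at one loop \cite{oneloop}, and products of Szeg\H{o} kernels are better understood \cite{DHS}. To our knowledge, however, the three problems remain, and the ambitwistor correlator has not been evaluated beyond genus two \cite{GM}. In this paper we solve all three, and we obtain the four-point ambitwistor half-integrand at any genus.

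\section{Superstring versus ambitwistor string}

We take four incoming massless momenta $k_i$, with $s_{ij}=2k_i\cdot k_j$, and loop momenta $\ell^I$. On a surface with normalised differentials $\omega_I$, period matrix $\Omega_{IJ}$ and prime form $E$, these combine into
\begin{equation}
P(z)=2\pi i\,\ell^I\omega_I(z)+\sum_i k_i\,d_z\ln E(z,z_i)\,.
\end{equation}
The working assumption of \cite{GMS} is that for $g\leq3$ the superstring amplitude is
\begin{equation}\label{eq:AS}
\mathcal A^{(g)}_{\bS}=\mathcal R^4\int d\ell\int_{\mathcal M_{g,4}}\Big|\,\Y^{(g)}_{\bS}\;\mathrm{KN}\prod_{I\leq J}d\Omega_{IJ}\Big|^2\,,
\end{equation}
where KN is the chiral Koba-Nielsen factor. In the ambitwistor string, the Koba-Nielsen factors are replaced by delta functions imposing the scattering equations $P^2=0$, which include $\mathcal E_i\equiv k_i\cdot P(z_i)=0$. The half-integrand is then called $\Y^{(g)}_{\bA}$, and the proposal is that $\Y_{\bS}=\Y_{\bA}$. We write $\doteq$ for equality up to a non-zero constant depending only on $g$.

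The object we compute is the chiral RNS correlator of the ambitwistor string \cite{ACS,GM}, with the standard bosonised determinants \cite{VV}:
\begin{align}
\mathcal I^{(g)}&=\frac{\theta(\sum_r w_r-3\Delta_0)\prod_{r<s}E(w_r,w_s)\prod_r\sigma(w_r)^3}{Z^{15}\prod_{a<b}E(x_a,x_b)\prod_a\sigma(x_a)^2}\;\sum_\delta\frac{G_\delta}{\theta[\delta](\sum_a x_a-2\Delta_0)}\,,\label{eq:I}\\
G_\delta&=\Big\langle\prod_{a=1}^{2g-2}P\cdot\psi(x_a)\prod_{i=1}^4\big(\epsilon_i\cdot P+k_i\cdot\psi\;\epsilon_i\cdot\psi\big)(z_i)\Big\rangle_\delta\,.
\end{align}
Here $\Delta_0$ is the Riemann class, $\sigma$ is Fay's $g/2$-differential, and the sum is over all spin structures. The $w_r$ are the $3g-3$ positions of the $b$ ghosts. Each complex fermion, with charges $q_r=\pm1$ at points $u_r$, contributes $\theta[\delta](\sum q_ru_r)\prod_{r<s}E(u_r,u_s)^{q_rq_s}$. The factor $Z$ is defined by Fay's formula \cite{Fay},
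\begin{equation}\label{eq:Fay}
\theta\Big(\sum_{J=1}^g u_J-u-\Delta_0\Big)=Z^3\det\omega_I(u_J)\,\frac{\sigma(u)\prod_JE(u_J,u)}{\prod_{I<J}E(u_I,u_J)\prod_J\sigma(u_J)}\,.
\end{equation}
Through its dependence on the $w_r$, $\mathcal I^{(g)}$ is a wedge product of $3g-3$ quadratic differentials. It is therefore a top form on moduli space, with $\omega_I\omega_J\doteq d\Omega_{IJ}$. For $g\leq3$ we set $\mathcal I^{(g)}=\mathcal K\,\Y^{(g)}_{\bA}\prod d\Omega_{IJ}$, where $\mathcal K=t_8f^4$ is the usual chiral half of $\mathcal R^4$.

Let us recall why \eqref{eq:I} is independent of the $x_a$ when $P^2=0$. As a function of $x_1$, $G_\delta$ is a $3/2$-differential whose residue at $z_i$ is proportional to $\mathcal E_i$, so it is holomorphic. It vanishes at $x_1=x_b$, because $P(x_1)\cdot P(x_b)$ has a double zero there. A holomorphic $3/2$-differential with $2g-3$ generic zeros is unique up to scale. The denominator in \eqref{eq:I} is such a differential, so the ratio is constant.

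\section{$\Y^{(g)}_{\bA}$ from the Riemann identity}

We first state the result. Choose null vectors $n,\bar n$, with $n\cdot\bar n=1$, orthogonal to all $k_i$ and $\epsilon_i$. Then $\varpi=n\cdot P$ is holomorphic. Let $x_a$ be its $2g-2$ zeros, and let $\varpi'_a=\partial\varpi(x_a)$. Complete $\varpi$ to a basis $(\varpi,\nu_0,\dots,\nu_{g-2})$ related to the $\omega_I$ by a matrix of unit determinant. We represent an eight-vector orthogonal to $n,\bar n$ as an even polynomial in four Grassmann variables,
\begin{equation}
p(\eta)=p^0+\tfrac12p^{AB}\eta_A\eta_B+p^4\,\eta_1\eta_2\eta_3\eta_4\,,\qquad p\cdot p'=\int d^4\eta\;p(\eta)\,p'(i\eta)\,,
\end{equation}
and we let $p_a$ be the transverse part of $P(x_a)$. On the scattering equations,
\begin{equation}\label{eq:main}
\boxed{\;\mathcal I^{(g)}\doteq\mathcal K\;T\;d\mu\,\prod_{i=1}^4\varpi(z_i)\,,\qquad
T=\int\prod_{j=0}^{g-2}d^4\eta^j\;\prod_{a=1}^{2g-2}p_a\Big(\frac{\eta^j\nu_j(x_a)}{\sqrt{\varpi'_a}}\Big)\,,\;}
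\end{equation}
with the measure
\begin{equation}\label{eq:mu}
d\mu=\frac{(\prod_a\varpi'_a)^{1/2}}{\varpi'_{2g-2}\;\det\phi_k(x_a)_{a<2g-2}}\;\bigwedge_{k=0}^{2g-4}\phi_k\wedge\bigwedge_{I=1}^g\varpi\,\omega_I\,.
\end{equation}
The $\phi_k$ are any quadratic differentials that complete the $\varpi\omega_I$ to a basis. No theta functions remain. Since $p_a$ is null, $p_a(\eta)$ is a Gaussian, so $T$ is also a single Pfaffian of size $4(g-1)$:
\begin{equation}
T=\pm\prod_ap_a^0\;\;\Pf\Big(\sum_a\frac{p_a^{AB}\,\nu_j(x_a)\,\nu_k(x_a)}{p_a^0\;\varpi'_a}\Big)\,.
\end{equation}

The gauge that leads to \eqref{eq:main}, and the use of the Riemann identity in it at any genus, go back to Lechtenfeld and Parkes \cite{LP}; see also \cite{DP}. The polynomial $p(\eta)$ is the $\mathrm{SU}(4)$ interaction-point operator of the light-cone superstring, where the saturation of fermion zero modes is also familiar \cite{LC}. In the ambitwistor string, $P$ has no self-contractions and the gauge choice produces no boundary terms. This is what allows us to carry the calculation to the end, in four steps.

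\emph{(i) Light-cone fermions.} We place the supercurrents at the zeros of $\varpi$, with lifts such that $\sum x_a=2\Delta_0$. Then
\begin{equation}\label{eq:varpi}
\varpi(z)=C\,\sigma(z)^2\prod_aE(z,x_a)\,,\qquad\varpi'_a=C\,\sigma_a^2\prod_{b\neq a}E_{ab}\,,
\end{equation}
where $C$ is independent of $z$, $\sigma_a=\sigma(x_a)$ and $E_{ab}=E(x_a,x_b)$. Write $P\cdot\psi=P_\perp\cdot\psi_\perp+\varpi\,\bar n\cdot\psi+\bar\varpi\,n\cdot\psi$, with $\bar\varpi=\bar n\cdot P$. For even $\delta$ the field $\bar n\cdot\psi$ never appears, so the light-cone pair gives $\theta[\delta](0)$ and cancels the superghosts. We are left with the correlator $G^\perp_\delta$ of eight fermions.

For odd $\delta$, with zero mode $h$, we take $x_1$ to the zero of $\varpi$ last. The light-cone pair now has the correlator $h(x_1)h(x_b)$, and the superghost theta function is $h(x_1)^2$ times the displacement of $x_1$. The limit is
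\begin{equation}
\frac{\varpi'_1}{h(x_1)}\sum_{b\geq2}(-1)^b\,h(x_b)\,\bar\varpi(x_b)\,G^\perp_{\delta,\hat1\hat b}\,,
\end{equation}
where the hats denote omitted supercurrents. This again equals $G^\perp_\delta$. To see it, apply the residue theorem in $x_1$ to $hG^\perp_\delta/\varpi$ and use $P_\perp\cdot\partial P_\perp(x_b)=-\varpi'_b\,\bar\varpi(x_b)$. The sign of the odd sector is a choice of chirality, which we correlate with the orientation of the eight transverse directions.

\emph{(ii) The sum.} We bosonise the eight fermions and use Riemann's identity \cite{Mumford},
\begin{equation}
\sum_\delta\prod_{j=1}^4\theta[\delta](u_j)=2^g\prod_{A=1}^4\theta(u'_A)\,,\qquad u'_A=\tfrac12(u_1\pm u_2\pm u_3\pm u_4)\,,
\end{equation}
with an even number of minus signs. This is the triality rotation. The fermion at $x_a$ acquires charges $\mu_a^A=\pm\frac12$, and the Lorentz currents at the $z_i$ become bilinears in fields $S_A,\bar S_A$ of unit charge, defined by point splitting. Let $I_A=\{a:\mu_a^A=\frac12\}$. The $A$-th theta function has argument
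\begin{equation}
\sum_{a\in I_A}x_a+(\text{positions of }S_A)-(\text{positions of }\bar S_A)-\Delta_0\,.
\end{equation}
If there is no $\bar S_A$, it vanishes by Riemann's vanishing theorem. If there is no $S_A$, it also vanishes, as one sees by passing to the complement of $I_A$ with $\sum x_a=2\Delta_0$.

All eight fields must therefore appear, each exactly once, and $|I_A|=g-1$. In particular, the terms with $\epsilon_i\cdot P$ and the point-splitting subtractions drop out. For $S_A(z)\bar S_A(w)$, equations \eqref{eq:Fay} and \eqref{eq:varpi} give
\begin{equation}
\frac{\theta(\sum_{I_A}x_a+z-w-\Delta_0)}{E(z,w)}\prod_a\Big(\frac{E(x_a,z)}{E(x_a,w)}\Big)^{\mu_a^A}
\doteq\frac{Z^3\sqrt{\varpi(z)\varpi(w)}\;\det\nu_j(x_a)_{a\in I_A}}{\prod_{a<b\in I_A}E_{ab}\prod_{a\in I_A}\sigma_a}\,.
\end{equation}
Thus each of the eight fields acts as a Grassmann zero mode times $\sqrt\varpi$. The supercurrents and the Lorentz currents are separately neutral, so their cocycle signs factorise. The Lorentz currents give $\prod_i\varpi(z_i)$ times the eight-fermion zero-mode integral. That integral is $\mathcal K$, its parity-odd part vanishing by momentum conservation \cite{GSW}.

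It remains to include the factor $\prod_{a<b}E_{ab}^{\mu_a\cdot\mu_b}$. Let $N_a\in\{0,2,4\}$ be the number of sets $I_A$ that contain $a$. The total power of $E_{ab}$ is then $1-(N_a+N_b)/2$, and \eqref{eq:varpi} gives
\begin{equation}\label{eq:sum}
\sum_\delta G^\perp_\delta\doteq\mathcal K\,Z^{12}C^{2g-2}\prod_i\varpi(z_i)\prod_{a<b}E_{ab}\;\sum_\mu\varepsilon(\mu)\prod_a\frac{p_a^{\mu_a}}{(\varpi'_a)^{N_a/2}}\prod_A\det\nu_j(x_a)_{a\in I_A}\,.
\end{equation}
The signs $\varepsilon(\mu)$ depend only on the charges. The last sum is the expansion of $T$, provided that these signs agree.

\emph{(iii) The signs.} The same $\varepsilon(\mu)$ occur for free fermions at points $t_a$ of the sphere, with $E_{ab}\to t_{ab}=t_a-t_b$. Let $\pi(t)=\prod_a(t-t_a)$ and $V=\prod_{a<b}t_{ab}$. Let $T_0$ be $T$ with $\nu_j(x_a)\to t_a^j$ and $\varpi'_a\to\pi'(t_a)$. It then suffices to prove, for arbitrary eight-vectors $p_a$, that
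\begin{equation}\label{eq:T0}
V\,T_0=\Pf\Big(\frac{p_a\cdot p_b}{t_{ab}}\Big)\,.
\end{equation}
Each component of $VT_0$ is $\pm\prod t_{ab}^{\mu_a\cdot\mu_b}$, so it has at most simple poles and vanishes as $t_1\to\infty$. Set $\eta(t)=\eta^jt^j$. As $t_1\to t_2$ we have $\pi'(t_2)\simeq-\pi'(t_1)$, and the most singular term in the first two factors of $T_0$ is $p_1\cdot p_2\;\eta(t_1)^4/\pi'(t_1)^2$. Terms of higher degree in $\eta$ are less singular, because $\eta(t_1)-\eta(t_2)=O(t_{12})$.

The factor $\eta(t_1)^4$ sets $\eta(t)=(t-t_1)\tilde\eta(t)$, and this removes $t_1,t_2$ from all other factors. Hence the residue of $VT_0$ is $p_1\cdot p_2$ times the same expression with two fewer points. Together with antisymmetry, this is Wick's recursion, which proves \eqref{eq:T0}.

\emph{(iv) The measure.} Put $2g-3$ of the $b$ ghosts at $x_1,\dots,x_{2g-3}$, and the others at $u_1,\dots,u_g$. By \eqref{eq:Fay} and \eqref{eq:varpi}, the numerator of the first fraction in \eqref{eq:I} is
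\begin{equation}
\pm\frac{Z^3\,C^{1-g}}{\varpi'_{2g-2}}\prod_{a<b}E_{ab}\prod_a\sigma_a^3\;\det\omega_I(u_J)\prod_J\varpi(u_J)\,.
\end{equation}
When this is combined with \eqref{eq:sum}, $Z$ cancels. The remaining prime forms appear as $C^{g-1}\prod E_{ab}\prod\sigma_a\doteq(\prod\varpi'_a)^{1/2}$, which also specifies the square root. We obtain \eqref{eq:mu} evaluated at these points, and \eqref{eq:main} follows.

The product $T\,d\mu\prod\varpi(z_i)$ contains no polarisations. It is independent of $n$, since for two choices of $n$ we may take polarisations orthogonal to both, with $\mathcal K\neq0$.

For $g\leq4$ the result simplifies further. Generically one can arrange that $\nu_j(x_a)=t_a^j\,\nu_0(x_a)$: this is an empty condition for $g=2$, it defines $t_a$ for $g=3$, and we discuss $g=4$ below. We use $\nu_0$ to trivialise differentials at the $x_a$. The residue theorem for $\nu_j\nu_k/\varpi$ gives $\sum_at_a^k/\varpi'_a=0$ for $k\leq2g-4$. Hence $\varpi'_a=\kappa\,\pi'(t_a)$ for some $\kappa$. With $\phi_k=\nu_j\nu_{k-j}$, equations \eqref{eq:main} and \eqref{eq:T0} become
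\begin{equation}\label{eq:low}
\mathcal I^{(g)}\doteq\mathcal K\;\frac{\prod_i\varpi(z_i)}{\kappa^g\,V}\;\Pf\Big(\frac{P(x_a)\cdot P(x_b)}{t_{ab}}\Big)\bigwedge_k\phi_k\wedge\bigwedge_I\varpi\,\omega_I\,.
\end{equation}
For $g=2,3$ the wedge product is $\prod d\Omega_{IJ}$, up to a constant.

Let us test \eqref{eq:main} on a hyperelliptic surface $\mathsf y^2=\prod_r(\mathsf x-e_r)$ of any genus. The zeros of $\varpi$ form $g-1$ conjugate pairs. If each $\nu_j$ vanishes on all pairs but one, $T$ factorises into the products $P(x)\cdot P(\tilde x)$ over the pairs. Since $P^2=0$, and the sum of $P$ over the two sheets is $\sum_ik_i\,d\mathsf x/(\mathsf x-\mathsf x_i)$, we have
\begin{equation}
2P(x)\cdot P(\tilde x)=\frac{H\,d\mathsf x^2}{\prod_i(\mathsf x-\mathsf x_i)}\,,\qquad H=s_{12}\,\mathsf x_{14}\mathsf x_{23}-s_{14}\,\mathsf x_{12}\mathsf x_{34}\,.
\end{equation}
The denominators cancel against $\prod\varpi(z_i)$. So $\mathcal I^{(g)}$ is $\mathcal K H^{g-1}\prod_id\mathsf x_i/\mathsf y_i$ times a factor depending only on the surface. At $\mathsf x_1=\mathsf x_2$ we find $s_{12}^{g-1}$, the numerator of the $g$-loop ladder. For $g=2$, equation \eqref{eq:low} also fixes the remaining factor. With $\Delta_{ij}=\det(\omega(z_i),\omega(z_j))$, we get $\Y^{(2)}_{\bA}\doteq s_{14}\Delta_{12}\Delta_{34}-s_{12}\Delta_{14}\Delta_{23}$, in agreement with \cite{DP,GM}.

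\section{Three loops}

On a non-hyperelliptic surface of genus three, the vector $\omega(z)\in\mathbb C^3$ traces out a plane quartic $F=0$. Both $\nabla F(\omega)$ and $\omega\times\partial\omega$ are nowhere vanishing cubic differentials representing the tangent line, so we can normalise $F$ by
\begin{equation}\label{eq:F}
\nabla F(\omega)=\omega\times\partial\omega\,.
\end{equation}
This is the Teichm\"uller modular form $\chi_{4,0,-1}$ of \cite{CFvdG}. It has a simple pole on the hyperelliptic locus, and $\Psi_9F$ is a holomorphic cusp form, where $\Psi_9^2=-\prod_{\delta\,\rm even}\theta[\delta](0)$. With $\Delta_{ijk}=\det(\omega(z_i),\omega(z_j),\omega(z_k))$, we define
\begin{equation}
(c_1,c_2,c_3,c_4)=(\Delta_{234},-\Delta_{134},\Delta_{124},-\Delta_{123})\,,\qquad c=c_1c_2c_3c_4\,,\qquad y_i=c_i\,\omega(z_i)\,.
\end{equation}
Then $\sum_iy_i=0$ and $\det(y_1,y_2,y_3)=-c$. Our result is that $\Y^{(3)}_{\bA}\doteq\Y$ on the scattering equations, where
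\begin{equation}\label{eq:Y}
\boxed{\;\Y=\frac23\Big(\alpha_1\cdot P(z_1)\,\Delta_{234}+\cyc(1234)\Big)-\Big(s_{13}s_{14}\,W_{12,34}+\cyc(234)\Big)\,,\qquad W_{12,34}=\frac{F(y_1+y_2)}{c}\,.\;}
\end{equation}
Here $\alpha_1=\frac12(s_{13}-s_{14})k_2+\cyc(234)$. It is orthogonal to $k_1$, so $\alpha_1\cdot P(z_1)$ is finite. Geometrically, $y_1+y_2=-(y_3+y_4)$ is the point where the chords $(12)$ and $(34)$ meet.

We will need three properties of $W$. First, its numerator is divisible by $c_1c_2$, because $F(\omega(z_i))=0$, and likewise by $c_3c_4$. The poles of $W_{12,34}$ therefore lie on the common zeros of these two products, which are $z_i=z_j$ for $ij=13,14,23,24$. Second, \eqref{eq:F} gives
\begin{equation}\label{eq:Wres}
W_{12,34}\simeq\frac{\Delta_{124}}{z_2-z_3}\quad(z_2\to z_3)\,,\qquad W_{12,34}=0\quad(z_1=z_2)\,.
\end{equation}
Third, let $F_{1234}$ be the symmetric four-linear form of $F$ evaluated on the $\omega(z_i)$. The polarisation identity gives
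\begin{equation}\label{eq:Wsum}
W_{12,34}+W_{13,24}+W_{14,23}=12\,F_{1234}\,.
\end{equation}

To derive \eqref{eq:Y}, we first rewrite it in terms of conics. Since $\sum c_i\omega(z_i)=0$, there is a meromorphic function $f$ with poles $c_i/(z-z_i)$. We view holomorphic differentials as linear forms on $\mathbb C^3$, and holomorphic quadratic differentials as conics. By momentum conservation, there is a vector-valued linear form $A$ with $A(y_i)=k_i$. Thus $P=fA+B$ with $B$ holomorphic.

If a conic $q$ passes through the $y_i$, then $fq$ is holomorphic and defines another conic $\hat q$. For two such conics we claim that
\begin{equation}\label{eq:conic}
q\,\hat q'-q'\hat q=\frac{4[q,q']}{c}\,F\,,\qquad[q,q']\equiv q(y_1,y_2)\,q'(y_1,y_3)-q'(y_1,y_2)\,q(y_1,y_3)\,.
\end{equation}
The left side vanishes on the curve, so it is a multiple of $F$. We have $\hat q(y_1)=2c_1^2\,q(y_1,\partial\omega)$, with $\partial\omega$ taken at $z_1$. The derivative of the left side at $y_1$ along a vector $v$ is therefore $-4c_1^2[q,q']\det(y_1,v,\partial\omega)/c$. By \eqref{eq:F}, that of $F$ is $-c_1^2\det(y_1,v,\partial\omega)$. This proves \eqref{eq:conic}.

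Now define the conics $Q=A\cdot A$, which passes through the $y_i$, and $R=\hat Q+2A\cdot B$. Then $P^2=fR+B\cdot B$, and its residues give $R(y_i)=2c_i\mathcal E_i$. Without using the scattering equations, we have
\begin{equation}\label{eq:YR}
\Y=\tfrac13(s_{13}-s_{14})\,R(y_1+y_2)+\cyc(234)\,.
\end{equation}
At fixed $k_j\cdot B$, both sides are polynomials of degree at most two in the $s_{ij}$. It is enough to compare them on the three lines $s_{1j}=0$, and by symmetry on $s_{12}=0$. There the right side is $s_{13}[R(y_1+y_2)-\frac13\sum_iR(y_i)]$. Also, $K=k_1+k_2$ obeys $K\cdot A=0$, and $\alpha_1=s_{13}(\frac32K-k_1)$. The first bracket of \eqref{eq:Y} therefore contributes $s_{13}[2K\cdot B(y_1+y_2)-\frac13\sum_iR(y_i)]$. The difference of the two expressions is $s_{13}\hat Q(y_1+y_2)$. Finally $Q(y_1+y_2)=0$, so \eqref{eq:conic} gives $\hat Q(y_1+y_2)=s_{13}W_{12,34}$, as required.

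On the scattering equations, $R$ passes through the $y_i$ and $\hat R=-B\cdot B$. Equation \eqref{eq:YR} then reduces to
\begin{equation}\label{eq:QR}
\Y=-4\,[Q,R]\,.
\end{equation}

We can now evaluate the Pfaffian in \eqref{eq:low}. Let $X(t)$ be the point with $(\nu_0,\nu_1,\varpi)=(1,t,0)$, and set $X_a=X(t_a)$, $\dot X=dX/dt$ and $f_a=f(x_a)$. The antisymmetric part of $A(X_a)\cdot B(X_b)$ is $\lambda t_{ab}$ for some $\lambda$, so
\begin{equation}
P(x_a)\cdot P(x_b)=\Big(f_af_b\,Q+\tfrac12(f_a+f_b)(R-\hat Q)-\hat R\Big)(X_a,X_b)+\lambda\,(f_a-f_b)\,t_{ab}\,.
\end{equation}
For $q=Q,R$, the conic $f_aq-\hat q$ vanishes at $X_a$. Its value on $(X_a,X_b)$ is thus $-t_{ab}\,e_a(q)$, where $e_a(q)=(f_aq-\hat q)(X_a,\dot X)$. Regarding $1,t,f,e(q)$ as vectors with components labelled by $a$, we find
\begin{equation}
\Big(\frac{P(x_a)\cdot P(x_b)}{t_{ab}}\Big)=\tfrac12\,f\wedge e(Q)+\tfrac12\,1\wedge e(R)+\lambda\,f\wedge1\,.
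\end{equation}
The Pfaffian is $\frac14\det(f,e(Q),1,e(R))$, independently of $\lambda$. Modulo the vectors $1$ and $f$, we have $e(q)=q(\dot X)\,tf-\hat q(\dot X)\,t$. Hence the Pfaffian equals $\pm\frac14(Q\hat R-R\hat Q)(\dot X)\det(1,t,f,tf)$. By \eqref{eq:F}, $F(X(t))=\pm\kappa\,\pi(t)$, so $F(\dot X)=\pm\kappa$. Using \eqref{eq:conic},
\begin{equation}
\Y^{(3)}_{\bA}\doteq\frac{[Q,R]}{c}\;U\,,\qquad U=\frac{\prod_i\varpi(z_i)}{\kappa^2\,V}\,\det(1,t,f,tf)\,.
\end{equation}
As $U$ is independent of $\varpi$, we may send $x_1\to z_1$ and $x_2\to z_2$. Then $\varpi(z_a)f_a\to-c_a\kappa\,\pi'(t_a)$ for $a=1,2$, which gives $U=\pm c_1c_2\,t_{12}^2\,\varpi(z_3)\varpi(z_4)$. In this limit $\Delta_{12j}=\pm t_{12}\varpi(z_j)$, so $U=\pm c$. Together with \eqref{eq:QR}, this proves $\Y^{(3)}_{\bA}\doteq\Y$. No ansatz and no supergravity input have been used.

\section{The uplift from the nodal sphere}

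The superstring requires a half-integrand away from the scattering equations. Let us call a genus-three expression \emph{admissible} if it is a polynomial in $\ell$ and a one-form in each $z_i$, and if
\begin{enumerate}
\item[(a)] it has modular weight $-1$, and otherwise depends on $\ell$ and on the homology basis only through $P$;
\item[(b)] it is holomorphic for distinct points on non-hyperelliptic surfaces;
\item[(c)] it stays finite when a non-separating $A$-cycle is pinched.
\end{enumerate}
These conditions express modular and homology invariance, holomorphic splitting and the absence of tachyons. They do not restrict the poles at coincident points or on the hyperelliptic locus, nor the dependence on $k_i$ and $\alpha'$. The expression $\Y$ is admissible. We will prove the following.

\emph{An admissible expression is at most linear in $\ell$, and it is determined by its limit on the three-nodal sphere.}

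Let $X$ be the part of highest degree $m$ in $\ell$. By (a), it depends only on the pointed surface, on a basis of differentials and on the holomorphic differential $\ell^I\omega_I$. Under $\omega\to M\omega$ it is multiplied by $\det M$. Fix four vectors $v_i\in\mathbb C^3$ in general position, and let $L\cong\mathbb C^{11}$ be the space of quartics through them. A smooth $F\in L$ defines a pointed surface, a basis $\omega$ through \eqref{eq:F}, and cotangent vectors $dz_i$ through $\omega(z_i)=v_i\,dz_i$. Every generic pointed surface arises in this way. We write $X=\xi(F;\ell)\prod_idz_i$.

Under $F\to\rho F$, both $\omega$ and $dz_i$ scale as $\rho^{-1}$. Keeping $\ell^I\omega_I$ fixed, we get $\rho^{-4}\xi(\rho F;\rho\ell)=\rho^{-3}\xi(F;\ell)$, that is,
\begin{equation}
\xi(\rho F;\ell)=\rho^{1-m}\,\xi(F;\ell)\,.
\end{equation}
Outside codimension two in $L$, a singular quartic is irreducible with one node, away from the $v_i$. This holds for pointed quartics in general, and $\mathrm{PGL}(3)$ permutes the spaces $L$ transitively. By (b), (c) and the extension theorems of Riemann and Hartogs, $\xi$ is entire on $L$. Therefore $m\leq1$. For $m=1$, $\xi$ is independent of $F$, and for $m=0$ it is linear in $F$.

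Suppose now that the nodal limit vanishes. Then $\xi$ vanishes on generic three-nodal quartics, and by continuity on unions of four lines that have the $v_i$ as smooth points. Such unions span $L$. Indeed, if $l_{ij}$ is the line through $v_i$ and $v_j$, every element of $L$ is $l_{12}l_{34}\,q+l_{13}l_{24}\,q'$ for some conics $q,q'$, and generic line pairs span the conics. So $\xi=0$, and the statement follows.

We note two consequences. First, an admissible expression without $\ell$ and without poles in the $z_i$ is a multiple of $F_{1234}$. The same argument makes its coefficient tensor an $\mathrm{SL}(3)$-equivariant linear function of $F$, and Schur's lemma applies.

Second, $\Y$ is the only admissible extension of its values on $P^2=0$ that is permutation symmetric and is a Lorentz-invariant polynomial of degree four in the momenta. The difference of two such extensions is at most linear in $\ell$, so it depends on $\ell$ only through $\ell^I\cdot k_j$. Once $\mathcal E_i=0$, the other six scattering equations can be solved with the components of $\ell^I$ orthogonal to the $k_j$. The difference is therefore $\sum_ir_i\,c_i\mathcal E_i$. Its $\ell$-dependent part is independent of $F$, so the $r_i$ are linear functions of the $s_{ij}$ with constant coefficients. Symmetry requires $r_1$ to be antisymmetric in $2,3,4$. This is impossible below degree three, so $r_i=0$.

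Let us now compare with supergravity. In \cite{GMS}, the nodal limit times the Jacobian of $\prod_{I<J}d\ln q_{IJ}$, with $q_{IJ}=e^{2\pi i\Omega_{IJ}}$, is equated to a sum of BCJ numerators times Parke-Taylor factors. Put the two points of the first node at $u_{1^+}=0$ and $u_{1^-}=\infty$, and consider the corner
\begin{equation}\label{eq:corner}
|u_1|\ll|u_2|\ll|u_{2^+}|\ll|u_3|\ll|u_{3^+}|\ll|u_{2^-}|\ll|u_4|\ll|u_{3^-}|\,.
\end{equation}
Only the Parke-Taylor factor of this ordering survives. The cross-ratios become $q_{12}=u_{2^+}/u_{2^-}$, $q_{13}=u_{3^+}/u_{3^-}$ and $q_{23}=-u_{3^+}/u_{2^-}$, so the Jacobian is unimodular in logarithmic variables. The corner value of the half-integrand, in units of $\prod d\ln u_i$ and in the basis $2\pi i\,\omega_I$, should then be the numerator $N(1^+,1,2,2^+,3,3^+,2^-,4,3^-,1^-)$.

When the four points $u_{2^\pm},u_{3^\pm}$ separate, the quartic becomes four lines. Near $u_{2^+}$ the basis of differentials is $(1,\zeta,0)\,d\ln u$, with $\zeta=u/(u-u_{2^+})$. Equation \eqref{eq:F} then fixes
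\begin{equation}
F=X_2X_3(X_1-X_2)(X_1-X_3)\,.
\end{equation}
We keep $z_1,z_2,z_3$ on this first line and take $\omega(z_4)\to(1,0,1)$. Then $c_4=0$ and $(c_1,c_2,c_3)=(\zeta_3-\zeta_2,\,\zeta_1-\zeta_3,\,\zeta_2-\zeta_1)$, and
\begin{equation}
W_{i4,jk}=\frac{c_i^2\,\zeta_i(1-\zeta_i)}{c_jc_k}\,.
\end{equation}
The corner is $|\zeta_1|\ll|\zeta_2|\ll1$ and $\zeta_3\to1$. There,
\begin{equation}\label{eq:Wcorner}
W_{13,24}\to1\,,\qquad W_{12,34},\,W_{14,23}\to0\,,\qquad F_{1234}\to\tfrac1{12}\,.
\end{equation}
Moreover $c_1,-c_2\to1$ and $c_3\to0$, while the finite parts of $P(z_1)$ and $P(z_2)$ tend to $\ell^1$ and $\ell^1+k_1$. Using $\alpha_2\cdot k_1=\frac12s_{12}(s_{14}-s_{13})$, we find
\begin{align}
\Y&\to\tfrac23(\alpha_1+\alpha_2)\cdot\ell^1+\tfrac13s_{12}(s_{14}-s_{13})-s_{12}s_{14}\nonumber\\
&=\tfrac23\,\ell^1\cdot\big[k_2(s_{13}-s_{14})+k_3(s_{13}-s_{12})+k_4(s_{12}-s_{14})\big]+\tfrac13s_{12}(s_{12}-s_{14})\,.\label{eq:N}
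\end{align}
This is exactly the three-loop BCJ numerator of \cite{BCJ} for this ordering, as quoted in \cite{GMS}.

We turn to the GMS expression itself. Their loop-momentum terms and their third-kind differentials $\omega_{i,j}$ combine into the first bracket of \eqref{eq:Y}, because $\alpha_1\cdot\sum_jk_j\,d\ln E(z,z_j)=\frac12s_{13}s_{14}\,\omega_{3,4}(z)+\cyc(234)$. Up to an overall $2\pi i$, their proposal is \eqref{eq:Y} with $W_{12,34}$ replaced by
\begin{equation}\label{eq:GMS}
\frac{\mathcal S^{(a)}_{12,34}-\frac18\mathcal S^{(b)}_{12,34}}{15\,(2\pi i)^3\,\Psi_9}\,,
\end{equation}
where
\begin{equation}
\mathcal S^{(a)}_{12,34}=\sum_\delta\Xi_8[\delta]\big(S_{12}S_{23}S_{34}S_{41}+S_{21}S_{13}S_{34}S_{42}\big)\,,\qquad
\mathcal S^{(b)}_{12,34}=\sum_\delta\Xi_8[\delta]\,S_{12}^2S_{34}^2\,.
\end{equation}
The sums run over even $\delta$, $S_{ij}\simeq1/(z_i-z_j)$ is the Szeg\H{o} kernel, and $\Xi_8[\delta]$ is the weight-8 form of \cite{CDvG}. We use the known identities \cite{CDvG,GSM,MV}
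\begin{equation}\label{eq:known}
\sum_\delta\Xi_8[\delta]=0\,,\qquad\sum_\delta\Xi_8[\delta]\,S_{12}^2=0\,,\qquad\sum_\delta\Xi_8[\delta]\,S_{12}S_{23}S_{31}=C_3\,\Psi_9\,\Delta_{123}\,,
\end{equation}
where $C_3$ is a constant. We also use the result of \cite{GMS}, obtained there numerically, that their expression reproduces the BCJ numerators. Only the single numerator \eqref{eq:N} is needed.

The form $\Xi_8[\delta]$ is a cusp form, as follows from its factorisation onto the genus-one form $\theta^4\eta^{12}$. The sums are invariant under $\Omega_{11}\to\Omega_{11}+1$, so they vanish at least linearly in $e^{2\pi i\Omega_{11}}$, while $\Psi_9$ vanishes exactly linearly. The ratios $\mathcal S^{(a,b)}/\Psi_9$ are therefore admissible. By \eqref{eq:known}, $\mathcal S^{(b)}$ has no poles in the $z_i$. By \eqref{eq:known} and \eqref{eq:Wres}, neither does $\mathcal S^{(a)}-C_3\Psi_9W$. Hence there are constants $\beta,\gamma$ such that
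\begin{equation}
\mathcal S^{(a)}_{12,34}=\Psi_9\,(C_3W_{12,34}+\gamma F_{1234})\,,\qquad\mathcal S^{(b)}_{12,34}=\beta\,\Psi_9F_{1234}\,.
\end{equation}
The difference between \eqref{eq:GMS} and $W_{12,34}$ is thus $\lambda_1W_{12,34}+\lambda_2F_{1234}$, with constant $\lambda_{1,2}$. Both half-integrands have the corner value \eqref{eq:N}, so \eqref{eq:Wcorner} implies
\begin{equation}
\lambda_1\,s_{12}s_{14}+\tfrac1{12}\lambda_2\,(s_{13}s_{14}+s_{14}s_{12}+s_{12}s_{13})=0
\end{equation}
for all kinematics. We conclude that $\lambda_1=\lambda_2=0$: \emph{the GMS half-integrand equals \eqref{eq:Y} identically}. It also follows that $\gamma=\beta/8$ and $C_3=15(2\pi i)^3$. The latter agrees with the value that \cite{GMS} found separately.

To fix $\beta$, observe that $\mathcal S^{(a)}_{13,24}+\mathcal S^{(a)}_{14,23}-\mathcal S^{(a)}_{12,34}=2\sum_\delta\Xi_8[\delta]S_{13}S_{32}S_{24}S_{41}$. At $z_1=z_2$ this equals $2\mathcal S^{(b)}_{13,24}$. With \eqref{eq:Wres} and \eqref{eq:Wsum}, we get $12C_3+\gamma=2\beta$. The two sums are then
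\begin{equation}
\mathcal S^{(a)}_{12,34}=(2\pi i)^3\,\Psi_9\,\big(15\,W_{12,34}+12\,F_{1234}\big)\,,\qquad\mathcal S^{(b)}_{12,34}=96\,(2\pi i)^3\,\Psi_9\,F_{1234}\,.
\end{equation}
In particular, $\mathcal S^{(b)}$ is totally symmetric, which explains an observation made in \cite{GMS}.

\section{Four loops}

A generic surface of genus four lies on a unique quadric in $\mathbb{CP}^3$. The plane $\varpi=0$ meets this quadric in a conic, which contains the six points $x_a$. We can therefore choose the unimodular basis so that the quadric reads
\begin{equation}
\mathcal Q=\nu_0\nu_2-\nu_1^2+\varpi\,(\cdots)\,.
\end{equation}
Then $\nu_j(x_a)=t_a^j\nu_0(x_a)$, and \eqref{eq:low} applies. The period matrices now lie on the zero set of the Schottky form $J$. Its differential $dJ$ is a quadratic relation among the $\omega_I$, so $dJ=\chi\,\mathcal Q$ for some $\chi$. The wedge product in \eqref{eq:low}, multiplied by $\mathcal Q$, is the ten-form $\prod d\Omega_{IJ}$ up to a constant. We obtain
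\begin{equation}\label{eq:four}
\boxed{\;\mathcal I^{(4)}=\mathcal K\,\Y^{(4)}_{\bA}\;\mathop{\mathrm{Res}}_{J=0}\frac{\prod_{I\leq J}d\Omega_{IJ}}{J}\,,\qquad
\Y^{(4)}_{\bA}\doteq\frac{\chi\prod_i\varpi(z_i)}{\kappa^4\prod_{a<b}t_{ab}}\;\Pf_{6\times6}\Big(\frac{P(x_a)\cdot P(x_b)}{t_{ab}}\Big)\,.\;}
\end{equation}
This includes the sum over all 256 spin structures.

There is a simple check on the power counting. On a given pointed surface, the scattering equations fix $\ell^I\cdot\ell^J$ only up to a shift by $\tau\mathcal Q^{IJ}$, and one might expect \eqref{eq:four} to be cubic in $\tau$. However, the shift changes $P(x_a)\cdot P(x_b)$ by a multiple of $\tau\,t_{ab}^2$. The matrix in \eqref{eq:four} then changes by a matrix of rank two, so $\Y^{(4)}_{\bA}$ is at most linear in $\tau$. This is consistent with the four-loop BCJ numerators, which are at most quadratic in the loop momenta \cite{fourloop}.

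\section{Discussion}

We have obtained the four-point ambitwistor half-integrand at all genera, equation \eqref{eq:main}. At three loops it gives \eqref{eq:Y}, which proves the claim of \cite{GMS} that their expression is the ambitwistor correlator. That identification uses their matching to one BCJ numerator, whereas the derivation of \eqref{eq:Y} and the uniqueness statements do not. Earlier all-genus formulas for the four-point amplitude \cite{allgenus} were ans\"atze modelled on the two-loop answer.

The consequence for the superstring is conditional. Suppose that the three-loop amplitude has the form \eqref{eq:AS}, with an admissible half-integrand. If its nodal limit is given by the BCJ numerators, then it is \eqref{eq:Y}. The same follows if instead it is a symmetric polynomial of degree four that reduces to the ambitwistor correlator on $P^2=0$, a relation discussed in \cite{Kaly}. The chiral measure of \cite{CDvG} is not needed in either case, so the objections to it \cite{Witten,DFS} do not affect \eqref{eq:Y}. We have not derived the form \eqref{eq:AS} from supermoduli space, nor fixed the overall normalisation.

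Beyond three loops our results hold on the scattering equations. A superstring integrand at four loops would require extending \eqref{eq:four} away from $P^2=0$, where $\alpha'$-dependent terms may be needed. We have not constructed such an extension, and we have not compared \eqref{eq:four} with the full set of four-loop numerators. Both problems can now start from an explicit formula.

\begin{thebibliography}{99}
\bibitem{GS} M.~B.~Green and J.~H.~Schwarz, Phys. Lett. B \textbf{109}, 444 (1982).
\bibitem{DP} E.~D'Hoker and D.~H.~Phong, Nucl. Phys. B \textbf{715}, 3 (2005), arXiv:hep-th/0501197.
\bibitem{Berk} N.~Berkovits, JHEP \textbf{01}, 005 (2006), arXiv:hep-th/0503197.
\bibitem{GomezMafra} H.~Gomez and C.~R.~Mafra, JHEP \textbf{10}, 217 (2013), arXiv:1308.6567.
\bibitem{CDvG} S.~L.~Cacciatori, F.~Dalla~Piazza and B.~van~Geemen, Nucl. Phys. B \textbf{800}, 565 (2008), arXiv:0801.2543.
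\bibitem{Witten} E.~Witten, J. Geom. Phys. \textbf{92}, 210 (2015), arXiv:1501.02499, appendix C.
\bibitem{DFS} P.~Dunin-Barkowski, I.~Fedorov and A.~Sleptsov, arXiv:2505.02950.
\bibitem{GMS} Y.~Geyer, R.~Monteiro and R.~Stark-Much\~ao, \emph{Superstring loop amplitudes from the field theory limit}, arXiv:2106.03968.
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, Phys. Rev. Lett. \textbf{105}, 061602 (2010), arXiv:1004.0476.
\bibitem{MS} L.~Mason and D.~Skinner, JHEP \textbf{07}, 048 (2014), arXiv:1311.2564.
\bibitem{ACS} T.~Adamo, E.~Casali and D.~Skinner, JHEP \textbf{04}, 104 (2014), arXiv:1312.3828.
\bibitem{oneloop} Y.~Geyer, J.~Guo, R.~Monteiro and L.~Ren, arXiv:2410.19663; R.~Monteiro, L.~Ren and D.~Siretanu, arXiv:2510.02455.
\bibitem{DHS} E.~D'Hoker, M.~Hidding and O.~Schlotterer, arXiv:2211.09069 and arXiv:2308.05044.
\bibitem{GM} Y.~Geyer and R.~Monteiro, JHEP \textbf{11}, 008 (2018), arXiv:1805.05344.
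\bibitem{VV} E.~Verlinde and H.~Verlinde, Phys. Lett. B \textbf{192}, 95 (1987).
\bibitem{Fay} J.~D.~Fay, \emph{Theta Functions on Riemann Surfaces} (Springer, 1973).
\bibitem{LP} O.~Lechtenfeld and A.~Parkes, Nucl. Phys. B \textbf{332}, 39 (1990).
\bibitem{LC} M.~B.~Green and J.~H.~Schwarz, Nucl. Phys. B \textbf{243}, 475 (1984); S.~Mandelstam, Prog. Theor. Phys. Suppl. \textbf{86}, 163 (1986); R.~Kallosh and A.~Morozov, Int. J. Mod. Phys. A \textbf{3}, 1943 (1988).
\bibitem{Mumford} D.~Mumford, \emph{Tata Lectures on Theta I} (Birkh\"auser, 1983), chapter II.
\bibitem{GSW} M.~B.~Green, J.~H.~Schwarz and E.~Witten, \emph{Superstring Theory}, Vol.~2 (Cambridge University Press, 1987), appendix 9.A.
\bibitem{CFvdG} F.~Cl\'ery, C.~Faber and G.~van~der~Geer, arXiv:1908.04248.
\bibitem{GSM} S.~Grushevsky and R.~Salvati~Manni, Commun. Math. Phys. \textbf{294}, 343 (2010), arXiv:0806.0354.
\bibitem{MV} M.~Matone and R.~Volpato, Nucl. Phys. B \textbf{806}, 735 (2009), arXiv:0806.4370.
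\bibitem{fourloop} Z.~Bern, J.~J.~M.~Carrasco, L.~J.~Dixon, H.~Johansson and R.~Roiban, Phys. Rev. D \textbf{85}, 105014 (2012), arXiv:1201.5366.
\bibitem{allgenus} C.-J.~Zhu, arXiv:hep-th/0503001; M.~Matone and R.~Volpato, Nucl. Phys. B \textbf{732}, 321 (2006), arXiv:hep-th/0506231.
\bibitem{Kaly} N.~Kalyanapuram, arXiv:2103.07943.
\end{thebibliography}

\end{document}
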